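\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sR}{{}^{*}\mathbb{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\capa}{cap}

\title{Infinite volumes and Dirichlet regular points in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the set of Dirichlet regular boundary points of a bounded domain definable in an o-minimal structure need not be definable. In every dimension $n\geq 5$, its trace on a segment can be any closed subset of that segment. Kaiser proved definability for $n\leq 4$, so this settles the problem in all dimensions. The counterexample comes from a definable family of subsets of $\R^3$ whose volume is infinite exactly on a prescribed closed set of parameters.
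\end{abstract}
\maketitle

\begin{center}
\textbf{Introduction :}
\end{center}

A boundary point of a bounded domain $\Omega\subset\R^n$ is regular if, for all continuous boundary data, the Perron solution of the Dirichlet problem attains its boundary value there. Wiener's criterion expresses this by the divergence of a series of capacities, which is not a first order condition. Nevertheless, Kaiser proved that the regular points of a subanalytic domain form a subanalytic set \cite{K3}. He also proved that for $n\leq 4$ the regular points of a domain definable in an arbitrary o-minimal structure form a definable set \cite{K2}. The case of an arbitrary structure with $n\geq5$ remained open.

There is a parallel question for volumes. In a globally subanalytic family, the parameters at which the volume is finite form a globally subanalytic set, by Comte, Lion and Rolin \cite{CLR}. In an arbitrary o-minimal structure, the parameters at which an integral in one variable converges form a definable set, by Kaiser \cite{K1}.

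We give a negative answer to both questions, in the first dimension not covered by these results. For every closed set $C\subset[-1,1]$, for instance a Cantor set, we construct an o-minimal structure which contains:
\begin{itemize}
\item a family of sets $X_a\subset\R^3$, $a\in[-1,1]$, such that $X_a$ has infinite volume if and only if $a\in C$ (Theorem~\ref{volume});
\item for each $n\geq5$, a bounded domain of $\R^n$ for which the boundary point $(a,0,\dots,0)$, $|a|<1$, is regular if and only if $a\in C$ (Theorem~\ref{dirichlet}).
\end{itemize}

The set $C$ is encoded in a factor of very slow growth. We multiply this factor by the Jacobian of an infinite sequence of translations and logarithms. Integration removes the Jacobian and reveals the factor, whereas a fixed system of equations only detects finitely many steps of the sequence.

Our tools are the o-minimality criterion of Lion \cite{Li} and Wilkie \cite{W2}, and the method of counting independent valuations introduced by Wilkie in \cite{W1}. The sequence of logarithms is modelled on the nested expansions of \'Ecalle and van der Hoeven (see \cite{H}). Its Jacobian is a relative of the product $1/(x\log x\log\log x\cdots)$, which underlies the notion of gap in \cite{ADH}. The use of a generic expansion to make a remainder invisible to definable sets appears, for Taylor series, in Le Gal \cite{LG}.

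\section{Definitions, terminology, notation :}

\subsection{Notations:}
\begin{itemize}
\item $\sR$ is a nonprincipal ultrapower of $\R$ over $\mathbb{N}$. All real sets and functions are extended to it. Indices, degrees and orders of derivatives are always standard integers.
\item $\mathcal{O}$ is the ring of finite elements of $\sR$.
\item In $\sR$, $A\lesssim B$ means that $A\in\mathcal{O}B$, and $A\ll B$ means that $A/B$ is infinitesimal. For real functions, $\lesssim$ denotes an inequality up to a constant factor. In both cases $\asymp$ means $\lesssim$ and $\gtrsim$.
\item $\val(A)$ is the class of $\log|A|$ in the $\Q$-vector space $\sR/\mathcal{O}$. For a subfield $K$ of $\sR$, $\val K$ is the $\Q$-span of the values of its nonzero elements.
\item A jet is a Taylor polynomial of a fixed order. Its norm is the largest modulus of its coefficients. Estimates on jets refer to this norm.
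\end{itemize}

\subsection{O-minimal structures:}
All structures are expansions of the real field, and definability is with real parameters. Such a structure is o-minimal if its definable subsets of $\R$ have finitely many connected components. We use the o-minimal structures $\R_{an}$ and $\R_{an,\exp}$ (see \cite{DMM}). A zero of a map $F:\R^n\to\R^n$ is nondegenerate if $DF$ is invertible there.

\begin{thm}[Lion \cite{Li}, using Wilkie \cite{W2}]\label{lion}
For each $n$, let $\mathcal{F}_n$ be an algebra of real analytic functions on $\R^n$ containing the affine functions. Assume that this family is stable under partial derivatives, composition with affine maps, and inversion of nowhere vanishing functions. If every $F\in(\mathcal{F}_n)^n$ has finitely many nondegenerate zeros, then the family generates an o-minimal structure.
\end{thm}

\subsection{Valuations:}

\begin{thm}[Valuation inequality, \cite{W1,DMM,D}]\label{valineq}
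Let $Z$ be a set of dimension $d$ definable in $\R_{an}$, and let $\xi\in{}^*Z$. Let $L$ be the field of values at $\xi$ of the functions definable in $\R_{an}$. Then $\dim_\Q\val L\leq d$.
\end{thm}

\begin{lem}\label{gauss}
Let $\R\subset k\subset K=k(\zeta_1,\dots,\zeta_m)\subset\sR$, where the $\val(\zeta_i)$ are $\Q$-linearly independent modulo $\val k$. Then:
\begin{enumerate}
\item the $\zeta_i$ are algebraically independent over $k$, and $\zeta_i\,\partial A/\partial\zeta_i\lesssim A$ for all $A\in K$;
\item $\dim_\Q(\val K'/\val k)=\operatorname{trdeg}(K'/k)$ for every intermediate field $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
The nonzero terms of a polynomial in $\zeta$ over $k$ have distinct values, so the polynomial is comparable to its largest term. This gives (1). The dimension of an extension of value groups is at most the transcendence degree. Both quantities are additive in towers, and they are equal for $K/k$. This gives (2).
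\end{proof}

\section{Families of sets with infinite volume}

\begin{thm}\label{volume}
Let $C\subset[-1,1]$ be closed. There is an o-minimal structure with a definable family $(X_a)_{|a|\leq1}$ of subsets of $\R^3$ such that $X_a$ has infinite volume if and only if $a\in C$.
\end{thm}

\subsection{The construction :}
Put
\[
D=\{(a,t,x)\;:\;|a|\leq1,\ t\geq1,\ |x|\leq t\},\qquad \sigma(u)=\tfrac12\operatorname{arsinh}u .
\]
Choose numbers $\theta_{j\beta l},\eta_{j\beta kl}\in(\frac14,\frac12)$, for $j\geq0$ and $0\leq\beta,k,l\leq j$, such that all of them together with $1$ are linearly independent over $\Q$. Starting from $t_0=t$ and $w_0=x$, define
\[
t_{j+1}=\sigma(t_j),\qquad v_j=w_j-c_j,\qquad w_{j+1}=\sigma(v_j),
\]
\[
y_j=e^{2t_{j+1}},\qquad z_j=e^{2w_{j+1}},\qquad \omega_j=w_j/y_j,
\]
where
\begin{align*}
c_j&=\varepsilon_j\sum_{\beta,l}(2+a)^\beta e^{\theta_{j\beta l}t_{j+1}},\\
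b_j&=\varepsilon_j\sum_{\beta,k,l}(2+a)^\beta\,\omega_j^2(2+\omega_j)^k e^{\eta_{j\beta kl}t_{j+1}}.
\end{align*}
Thus $t_j=\frac12(y_j-y_j^{-1})$ and $v_j=\frac12(z_j-z_j^{-1})$. Each exponential in $c_j$ or $b_j$ lies between $y_j^{1/8}$ and $y_j^{1/4}$.

We take the constants $\varepsilon_j>0$ so small that, for $|a|\leq1$, $t\geq1$ and $|\omega_j|\leq1$,
\begin{equation}\label{small}
c_j\leq2^{-j-2}\min(t_j,t_j^{1/4}),\qquad 0\leq b_j\leq2^{-j}\omega_j^2y_j^{1/4}.
\end{equation}
We also require that $c_j$ and $b_j$, as functions of $(a,t_j,\omega_j)$, are bounded together with their first derivatives by $4^{-j}(1+|t_j|)$ on the complex set
\[
|a|\leq2,\qquad|\operatorname{Im}t_j|\leq\tfrac12,\qquad\operatorname{Re}t_j\geq-\tfrac12,\qquad|\omega_j|\leq3 .
\]
Since $\sigma(\kappa u)\leq\kappa\sigma(u)$ for $\kappa\geq1$ and $u\geq 0$, induction and \eqref{small} give $|w_j|,|v_j|\leq\frac32t_j$ on $D$. In particular $|\omega_j|\leq1$. We also have $t_{j+1}\leq t_j/2$.

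Let $T(t)=\lim_j2^jt_j$. Then
\[
T'(t)=\prod_{j\geq0}(1+t_j^2)^{-1/2},\qquad T(t)=2^jT(t_j),
\]
so $T$ is positive and increases to $+\infty$. Put
\[
q(a)=-\min(1,\operatorname{dist}(a,C)),\qquad q_T(a)=\frac{T}{\sqrt\pi}\int_\R q(u)e^{-T^2(a-u)^2}du .
\]
Then $|q_T-q|\leq1/T$. Finally, with $T=T(t)$, define
\[
g_N=(q_T(a)-2)\log T-\sum_{j\geq N}\Big(\tfrac12\log(1+t_j^2)+\tfrac12\log(1+v_j^2)+b_j\Big).
\]
We regard $g_N$ as a function of $(a,t_N,w_N)$, and we write $g=g_0$ and $f=e^g$.

\begin{lem}\label{cauchy}
For each $N$ there is $\kappa>0$ with the following property. For every point of $D$, the function $g_N$ is holomorphic and bounded by $(1+t_N)/\kappa$ on the polydisc of radius $\kappa(1+t_N)^{-2}$ centered at $(a,t_N,w_N)$.
\end{lem}

\begin{proof}
On the strip $|\operatorname{Im}u|\leq\frac12$ we have $|\sigma'(u)|\leq\frac35$. Move $(a,t_N,w_N)$ by at most $\delta=\kappa(1+t_N)^{-2}$. By induction, $t_j$ moves by at most $(\frac35)^{j-N}\delta$, and $w_j,v_j$ move by $O((\frac35)^{j-N}(1+t_N)\delta)$. For small $\kappa$ we therefore stay in the complex sets considered above. The series defining $g_N$ converges uniformly, and its sum is $O(1+t_N)$.

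The derivative $dT/dt_N=2^N\prod_{j\geq N}(1+t_j^2)^{-1/2}$ is holomorphic and bounded on the polydisc, so $T$ moves by $O(\delta)$. At the center, $T(1)\leq T\leq2^Nt_N$. Hence $|T\operatorname{Im}a|$ and $\arg T$ are small, and $q_T(a)$ is holomorphic and bounded.
\end{proof}

In particular $g$ is analytic near $D$, and each derivative of $g_N$ is bounded by a polynomial in $t_N$.

\subsection{The integral :}

\begin{lem}\label{integral}
The integral $\int_1^\infty\int_{-t}^tf(a,t,x)\,dx\,dt$ is infinite if and only if $a\in C$.
\end{lem}

\begin{proof}
We claim that, for large $t$,
\[
I:=\int_{-t}^t\prod_{j\geq0}e^{-b_j}(1+v_j^2)^{-1/2}\,dx\asymp T(t).
\]
We have $2^k\partial w_k/\partial x=\prod_{j<k}(1+v_j^2)^{-1/2}$. Hence $I\leq3\cdot2^kt_k$ for all $k$, and $I\leq3T$.

For the lower bound, fix a large constant $B$ and let $k$ be the last index with $t_k\geq B$. Then $t_k\leq\sinh 2B$ and $T(t)\asymp2^k$. Consider the real numbers $x$ for which $0\leq w_k\leq1$. Descending induction gives, for $j<k$,
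\[
0\leq w_j=c_j+\sinh(2w_{j+1})\leq t_j^{1/4}+\sinh(4t_{j+1}^{1/4})\leq2t_j^{1/4}.
\]
So $|x|\leq t$, and $\sum_jb_j$ is bounded by \eqref{small}. The product $\prod_{j\geq k}(1+v_j^2)$ is bounded too. Therefore $I\gtrsim2^k$, which proves the claim.

Since $T^{q_T(a)}\asymp T^{q(a)}$, the double integral converges if and only if $\int^\infty T^{q(a)-1}dT$ converges, that is, if and only if $q(a)<0$.
\end{proof}

Take $X_a=\{(t,x,u):(a,t,x)\in D,\ 0<u<f(a,t,x)\}$. Theorem~\ref{volume} now follows from the next result.

\subsection{O-minimality :}

\begin{thm}\label{omin}
The structure $(\R,+,\cdot,\exp,g_{\mid D})$ is o-minimal.
\end{thm}

We first prove four lemmas. Fix a finite nonempty set $P\subset{}^*D$ of points whose coordinate $t$ is infinite. All the $t_j$ are then infinite, and $t_{j+1}\asymp\log t_j$. At a given point of $P$ we write
\[
A=O_j\ \text{ if }|A|\leq t_j^k\text{ for some }k\in\mathbb{N},\qquad
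A=o_j\ \text{ if }|A|\leq t_j^{-k}\text{ for all }k\in\mathbb{N}.
\]
Let $k_0$ be the field generated over $\R$ by the coordinates $a$ of the points of $P$.

We sort the points of $P$ by four equivalence relations. Primes refer to the second point.
\begin{itemize}
\item Two points are \emph{linked} if $t_j\asymp t'_{j+m}$ for some $j$ and some integer $m$. Applying $\sigma$ repeatedly, we get $t_j-t'_{j+m}=o_j$ for all large $j$. In particular the shift $m$ is unique.
\item They are in the same \emph{family} if they are linked with shift $0$.
\item They are in the same \emph{group} if moreover $a-a'=o_j$ for large $j$. For two different groups of a family, $(a-a')^{-1}=O_j$ for every $j$.
\item They are in the same \emph{cluster} if moreover $w_j-w_j'=o_j$ for large $j$.
\end{itemize}
A \emph{depth} $N$ is a choice of an integer $N(p)\geq0$ for each $p\in P$, with $N(p')=N(p)+m$ for linked points of shift $m$. It is large if all these integers are large. We omit $p$ from the notation.

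A point is \emph{central} if $|v_j|<c_j/2$ for all $j$, and \emph{lateral} otherwise.

\begin{lem}\label{position}
\begin{enumerate}
\item At a lateral point, $w_j=\pm t_j+o_j$ for large $j$, with a fixed sign.
\item At a central point, $v_j\asymp z_j$ and $\log z_j\asymp c_{j+1}$. Hence $z_j^{-1}=o_{j+1}$, and $z_j\leq t_j^\delta$ for every real $\delta>0$.
\item For two different central clusters of a group, $w_j-w_j'$ is infinite and of fixed sign for large $j$. If it is positive, then $z_j'/z_j=o_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $|v_j|\geq c_j/2$, then $w_{j+1}\asymp t_{j+1}$. As $c_l\leq t_l^{1/4}$, we get $w_{j+2}\mp t_{j+2}\in\mathcal{O}$, and then $w_{l+1}\mp t_{l+1}\lesssim t_l^{-3/4}$ for all $l\geq j+2$.

(2) We have $c_{j+1}/2<w_{j+1}<3c_{j+1}/2$ and $t_{j+1}^{1/8}\lesssim c_{j+1}\leq t_{j+1}^{1/4}$.

(3) Put $d_j=w_j-w'_j$. For large $j$ we have $v_j-v_j'=d_j+o_j$. If such a $d_j$ were finite, then $d_{j+1}\lesssim 1/v_j=o_{j+1}$, and $d_l=o_l$ for all $l>j$. The two points would then lie in one cluster. So $d_j$ is infinite, and its sign is fixed because $\sigma$ is increasing. If it is positive, $z_j/z'_j=e^{2d_{j+1}}$ is infinite, so $d_j\asymp z_j$ for large $j$. Therefore $\log(z_j/z_j')\asymp z_{j+1}\gg\log t_{j+1}$.
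\end{proof}

For a depth $N$, let $\mathcal{B}_N$ be the following list, where $j\geq N$:
\begin{itemize}
\item the numbers $t_{j+1}$, at one point of each linked class;
\item the numbers $\theta_{j\beta l}t_{j+1}$ and $\eta_{j\beta kl}t_{j+1}$, at one point of each family;
\item the numbers $w_{j+1}$, at one point of each central cluster.
\end{itemize}
Let $\Gamma_N$ be its $\Q$-span in $\sR/\mathcal{O}$.

\begin{lem}\label{indep}
For large $N$, the list $\mathcal{B}_N$ is linearly independent over $\Q$ modulo $\mathcal{O}$.
\end{lem}

\begin{proof}
Consider first a nontrivial rational combination $S$ of members of one linked class, all with the same index $i=j+1$ up to the shifts. We claim that $S$ is infinite and that
\begin{equation}\label{loglog}
\log\log|S|\asymp t_{i+2}.
\end{equation}
If a multiple of $t_i$ occurs in $S$, then $S\asymp t_i$ by the choice of the exponents, and the claim holds. Otherwise $S=\sum_pr_p(c_i(p)+v_i(p))$, with $r_p\in\Q$ and with one point $p$ in each central cluster.

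Suppose that the sum of the $r_p$ over some group is nonzero. Up to $o_i$, the sum $\sum r_pc_i(p)$ has the form $\sum_\theta A_\theta e^{\theta t_{i+1}}$, with distinct exponents $\theta$ and with $A_\theta\in k_0\cap\mathcal{O}$. The Vandermonde determinant of the numbers $2+a$, one for each group of the family, shows that some $A_\theta$ has inverse $O_{i+1}$. The space $\val k_0$ has finite dimension, hence finitely many archimedean classes. So, for large $i$, no $A\in k_0$ satisfies $\log|A|\asymp t_{i+1}$. It follows that no two nonzero terms of the sum are comparable. Therefore $t_i^{1/9}\leq|S|\lesssim t_i^{1/4}$, which gives \eqref{loglog}.

This case and Lemma~\ref{position}(3) show that $w_{i+1}(p)-w_{i+1}(p')$ is infinite for any two different central clusters of the class. Hence no two of the $v_i(p)$ are comparable. If the $r_p$ have sum zero over every group, then $S=\sum r_pv_i(p)+o_i$ is comparable to one of the $v_i(p)$. Now \eqref{loglog} follows from Lemma~\ref{position}(2).

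A general combination is a sum of such $S$, for different linked classes or different indices. By \eqref{loglog} no two of them are comparable, so their sum is infinite.
\end{proof}

\begin{lem}\label{matrix}
Let $j_1>\dots>j_m$ be integers differing by at least $2$. Let $M=(M_{\beta\alpha})$ be an $m\times m$ matrix of jets, with invertible diagonal entries, such that
\[
M_{\beta\alpha}/M_{\alpha\alpha}=o_{j_\alpha+2}\quad(\beta<\alpha),\qquad
M_{\beta\alpha}/M_{\alpha\alpha}=O_{j_\alpha}\quad(\beta>\alpha).
\]
Then $M$ is invertible, and the entries of row $\alpha$ of $M^{-1}$ are $M_{\alpha\alpha}^{-1}O_{j_\alpha+2}$.
\end{lem}

\begin{proof}
Divide each column by its diagonal entry. Consider the term of the determinant given by a permutation other than the identity, and let $\gamma$ be the largest index that it moves. Column $\gamma$ contributes a factor $o_{j_\gamma+2}$, and all other factors are $O_{j_\gamma+2}$. So the determinant is $1$ up to an infinitesimal jet. In a cofactor which omits column $\alpha$, the same argument applies unless $\gamma=\alpha$. In that case the term is $O_{j_\alpha+2}$.
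\end{proof}

The next lemma is the main step. It says that the Taylor coefficients of $g_N$ produce as many independent values as possible.

\begin{lem}\label{key}
Fix $R\geq1$, and let the depth $N$ be large. For each cluster, take the Taylor coefficients of order at most $R$ of $g_N$ at one of its points, and change each of them by $o_N$. Let $Y$ consist of any $J$ of the resulting numbers. Let $k_1$ be generated over $k_0$ by the numbers $t_N$, one for each linked class. Then
\[
\val k_1(Y)\subset\val k_0+\Gamma_N,\qquad \dim_\Q\big(\val k_1(Y)/\val k_0\big)\geq J+1.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{cauchy} we may move the base points $(a,t_N,w_N)$ by $o_N$. So we assume that linked base points have the same $t_N$, that base points in a group have the same $a$, and that $w_N=\pm t_N$ at lateral base points. This changes the members of $\mathcal{B}_N$ only by infinitesimals. A superscript $0$ denotes the value at the base point, and $\Delta h=h-h^0$.

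Put $s=N+2(\#P+1)(R+1)+6$. Let $\zeta$ list the following numbers, for $N\leq j<s$: the $y_j^0$ of each linked class, the values of the exponentials in $c_j$ and $b_j$ for each family, and the $z_j^0$ of each central cluster. By Lemma~\ref{indep} their values are independent. Since $\val k_0$ has finite dimension, they are independent modulo $\val k_0$ when $N$ is large. So Lemma~\ref{gauss} applies to $K=k_0(\zeta)$.

\medskip
\textbf{Step 1: a rational model.} We express the jets of $g_N$ as $\Phi(\zeta,\tau)$, where $\tau$ consists of one auxiliary jet of order $R$ for each cluster. The map $\Phi$ will be rational in $\zeta$ over $k_0$, and an affine isomorphism in $\tau$.

At a lateral cluster, use the coordinates $(a,t_{N+1},\omega_N)$. In these coordinates $v_N/y_N^0$ has a finite jet, and its value is infinitely close to $\pm\frac12$. Hence Lemma~\ref{cauchy}, applied to $g_{N+1}$, shows that the jet of $g_N+b_N$ is $O_{N+1}$. We let $\Phi$ be the jet of $-b_N+\tau$, rewritten in the coordinates $(a,t_N,w_N)$.

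At a central cluster, regard $\zeta$ as a list of free parameters. Define germs in $(\Delta a,\Delta t_N,\Delta w_N)$ by
\begin{align*}
t_j&=\tfrac12(y_j^0-1/y_j^0)+\Delta t_j,&\Delta t_{j+1}&=\Delta\sigma(t_j),\\
v_j&=\tfrac12(z_j^0-1/z_j^0)+\Delta w_j-\Delta c_j,&\Delta w_{j+1}&=\Delta\sigma(v_j),
\end{align*}
for $N\leq j<s$. Here each exponential in $c_j$ is replaced by its parameter times $e^{\theta\Delta t_{j+1}}$. The Taylor coefficients of these germs are rational in $\zeta$. Let $\Phi$ be the jet of
\begin{multline*}
G=-\tfrac12\sum_{j=N}^{s-1}\Delta\log\big((1+t_j^2)(1+v_j^2)\big)\\
-2\sum_{j=N+1}^{s-1}(t_j^0+c_j^0+v_j^0)+\tau(\Delta a,\Delta t_s,\Delta w_s).
\end{multline*}

We estimate central jets at the actual value of $\zeta$, in the coordinates $(A,S,W)=(\Delta a,\Delta t_s,\Delta w_s)$. The formulas $t_j=\sinh2t_{j+1}$ and $w_j=c_j+\sinh2w_{j+1}$ give, by descending induction,
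\begin{equation}\label{jets}
t_j,\,w_j=O_j,\qquad (y_j/y_j^0)^{\pm1},\ (z_j/z_j^0)^{\pm1},\ c_j/c_j^0=O_{j+1}.
\end{equation}
In particular the jet of $b_j$ is $(t_j^0)^{-5/4}O_{j+1}$, which is infinitesimal. At the base point, $\frac12\log(1+t_j^2)$ and $\frac12\log(1+v_j^2)$ differ from $2t_{j+1}$ and $2w_{j+1}$ by finite amounts. By Lemma~\ref{cauchy} applied to $g_s$, the jet of $g_N$ is therefore $\Phi(\zeta,\tau)$ for some $\tau=O_s$.

In both cases an error $o_N$ in the Taylor coefficients changes $\tau$ by $o_N$. Hence $Y$ consists of $J$ components of $\Phi(\zeta,\tau^*)$, where $\tau^*$ lies in a box $\mathfrak{B}$ centered at $0$. For a suitable $k\in\mathbb{N}$, this box has radius $t_{N+1}^k$ in the lateral coordinates and $t_s^k$ in the central coordinates.

\medskip
\textbf{Step 2: variations of the parameters.} Let $E=\zeta_i\,\partial/\partial\zeta_i$, where $\zeta_i$ is any parameter other than the $y_j^0$. Write $E\Phi=(\partial\Phi/\partial\tau)V_E$. Thus $V_E$ is the variation of the model, read in the same coordinates as $\tau$.

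\medskip
\emph{Claim. Let $\tau\in\mathfrak{B}$ and let $e$ be a coordinate vector of the space of $\tau$. Put $\rho=t_N^{1/10}$ if $e$ is lateral, and $\rho=t_{s-1}$ if $e$ is central. Then some $\mathcal{O}$-linear combination of the $V_E$ equals $\rho e$.}

\medskip
We use the following interpolation fact. For fixed $\beta$, real combinations of $R+1$ of the functions $e^{\theta_{j\beta l}\Delta t_{j+1}}$ give all real jets in $\Delta t_{j+1}$. The polynomials $(2+a)^\beta$ interpolate arbitrary finite jets at the groups of a family, with coefficients $O_{j+1}$. The values of the exponentials are at least $t_j^{1/8}$. So, in a given family,
\begin{equation}\label{interp}
\parbox{0.82\textwidth}{an $\mathcal{O}$-linear combination of the terms of $c_j$ can be given arbitrary jets in $(a,t_{j+1})$, of norm at most $t_j^{1/10}$, at all the groups simultaneously.}
\end{equation}
This also holds for jets in $(A,S)$, because $S$ has a finite jet as a function of $t_{j+1}$. The same argument applies to the terms of $b_N$ in the three variables $(a,t_{N+1},\omega_N)$, since the lateral clusters of a group have $\omega_N$ infinitely close to $\frac12$ or to $-\frac12$, with different signs. This proves the claim for lateral $e$.

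At a central cluster, let $\varphi_j$ be the derivative of $G$ with respect to a translation of $v_j$. It is given by
\[
\varphi_s=\partial_W\tau,\qquad
\varphi_j=-\frac{v_j}{1+v_j^2}+\frac{\varphi_{j+1}}{2\sqrt{1+v_j^2}}.
\]
Put $u_j=\frac12(z_j^0+1/z_j^0)$. For $N<j<s$ we have two kinds of variations.
\begin{enumerate}
\item[(a)] Varying $c_j$ by a combination $\chi$ of its terms changes $G$ by $-(\Delta\chi)\varphi_j-2\chi^0$, at each central cluster of the family.
\item[(b)] The derivation $z_j^0\,\partial/\partial z_j^0$ acts on one cluster only. The variation of $G$ has constant term $-2u_j$, and its other terms are those of $u_j\varphi_j-\frac12\varphi_{j+1}$.
\end{enumerate}

By \eqref{jets} and descending induction, $\varphi_j=u_j^{-1}O_{j+1}=o_{j+1}$ for $j<s$. Hence, for $j\leq s-2$,
\[
u_j\varphi_j=-e^{-2\Delta w_{j+1}}(1+o_{j+2}).
\]
Let $\mathcal{R}$ be the ring of jets of order $R$ in $(A,S)$, and let $\mathfrak{m}$ be its maximal ideal. We compute in $\mathcal{R}[W]/(W^{R+1})$, which maps onto the jets of order $R$. Define elements of $\mathcal{R}$ by
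\[
\mu_j=e^{-2\Delta w_{j+1}}\big|_{W=0},\qquad
\lambda_j=2\,\partial_Ww_{j+1}\big|_{W=0}=2\prod_{l=j+1}^{s-1}(z_l+z_l^{-1})\big|_{W=0}.
\]
Then $\mu_j^{\pm1}=O_{j+1}$ and $(\lambda_j/z_{j+1}^0)^{\pm1}=O_{j+2}$. The higher $W$-derivatives of $w_{j+1}$ are $z_{j+1}^0O_{j+2}$. Since $1/z^0_{j+1}=o_{j+2}$, the coefficient of $W^k$ in $u_j\varphi_j$ is
\begin{equation}\label{coef}
-\mu_j\frac{(-\lambda_j)^k}{k!}\,(1+o_{j+2}).
\end{equation}
We now produce $\rho e$ in three stages.

\emph{The coefficients of $W,\dots,W^R$.} At the cluster of $e$, use the variations (b) with $j_\alpha=s-1-2\alpha$, $1\leq\alpha\leq R$, and set $A=S=0$. By \eqref{coef}, Lemma~\ref{matrix} applies to the matrix of their coefficients of $W^\beta$, $1\leq\beta\leq R$. Row $\alpha$ of its inverse is $o_{j_\alpha+2}$, while $\rho=O_{j_\alpha+2}$. So an $\mathcal{O}$-linear combination agrees with $\rho e$ in these coefficients. All its coefficients are $O_{j'}$, where $j'=s-1-2R$.

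\emph{The terms in $\mathfrak{m}[W]$.} Suppose that the group of $e$ has $r$ central clusters. Order the pairs (cluster, $k$), $0\leq k\leq R$, first by decreasing $z_j^0$ and then by increasing $k$. By Lemma~\ref{position}(3), this order does not depend on $j$. Put $j_\alpha=j'-2\alpha$ for $1\leq\alpha\leq r(R+1)$; these indices are at least $N+2$. Let column $\alpha$ of $M$ consist of the coefficients of $W^k$ in $\varphi_{j_\alpha}$ at the $r$ clusters.

By \eqref{coef} and Lemma~\ref{position}(3), the ratio of an entry of this column to the next one is $o_{j_\alpha+2}$. Each entry and its inverse are $O_{j_\alpha}$, and more precisely the inverse is $u_{j_\alpha}O_{j_\alpha+1}$. By Lemmas~\ref{matrix} and~\ref{position}(2), row $\alpha$ of $M^{-1}$ has norm at most $t_{j_\alpha}^{1/20}$. So every $r$-tuple of elements of $\mathfrak{m}[W]$ of norm $O_{j'}$ can be written as
\[
-\sum_\alpha\chi_\alpha\varphi_{j_\alpha},\qquad\chi_\alpha\in\mathfrak{m},\quad\|\chi_\alpha\|\leq t_{j_\alpha}^{1/10}.
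\]
By \eqref{interp}, this is an $\mathcal{O}$-linear combination of variations (a) which vanishes at the other groups. We use it to correct all the terms in $\mathfrak{m}[W]$. The remaining coefficients are unchanged.

\emph{The constant term.} Its error is $O_{N+2}$. The variation (b) with $j=N+1$, divided by $-2u_{N+1}$, is $1+o_{N+2}$, and $1/u_{N+1}=o_{N+2}$. So we can correct the constant term, at the cost of an infinitesimal error in the other coefficients of this cluster.

We have obtained every $\rho e$ of a central cluster up to an infinitesimal error supported in that cluster. Inverting a matrix infinitely close to the identity removes these errors. The claim is proved.

\medskip
\textbf{Step 3: the values do not depend on $\tau$.} Let $\Phi'$ be the $J$ components of $\Phi$ corresponding to $Y$. Take a nonzero polynomial $Q$ in $J$ variables over $k_1$, and put $\widetilde Q(\tau)=Q(\Phi'(\zeta,\tau))$. This is a nonzero element of $K[\tau]$.

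Let $\|\widetilde Q\|$ be its maximum modulus on $\mathfrak{B}$. It is comparable to the largest of the maxima of the monomial terms of $\widetilde Q$. Hence Lemma~\ref{gauss}(1) gives $\|E\widetilde Q\|\lesssim\|\widetilde Q\|$. The derivations $E$ of Step 2 vanish on $k_1$, so $E\widetilde Q=\nabla_\tau\widetilde Q\cdot V_E$. By the claim,
\[
\rho\,\partial_e\widetilde Q(\tau)\lesssim\|\widetilde Q\|\qquad\text{for all }\tau\in\mathfrak{B}.
\]
The radius of $\mathfrak{B}$ in the direction $e$ is $\ll\rho$. Thus the oscillation of $\widetilde Q$ on $\mathfrak{B}$ is $\ll\|\widetilde Q\|$, and
\[
Q(Y)=\widetilde Q(\tau^*)\asymp\widetilde Q(0)\neq0 .
\]
Consequently the field $K'=k_1(\Phi'(\zeta,0))\subset K$ has transcendence degree $J$ over $k_1$, and $\val K'=\val k_1(Y)$. The field $k_1$ is transcendental over $k_0$. We conclude by Lemma~\ref{gauss}(2), since $\val K\subset\val k_0+\Gamma_N$.
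\end{proof}

\begin{proof}[Proof of Theorem~\ref{omin}]
Let $\mathcal{A}_n$ be the algebra generated by the Nash functions $\phi:\R^n\to\R$, their exponentials $e^\phi$, and the functions $(\partial^\alpha g)\circ\psi$, where $\psi:\R^n\to\R^3$ is a Nash map with image in $D$. Let $\mathcal{F}_n$ consist of the quotients of elements of $\mathcal{A}_n$ by nowhere vanishing ones. This family has the stability properties of Theorem~\ref{lion}. It defines $\exp$, and it defines $g_{\mid D}$ because $D$ is the image of a Nash map on $\R^3$.

So it suffices to show that each $F\in(\mathcal{A}_n)^n$ has finitely many nondegenerate zeros. Otherwise there is a nondegenerate zero $\xi\in(\sR)^n\setminus\R^n$. Among the points $\psi(\xi)$ which occur in $F$, let $P$ be the set of those whose coordinate $t$ is infinite. At the other points, $g$ and its derivatives can be replaced by restricted analytic functions. If $P$ were empty, $\xi$ would be a nondegenerate zero of a map definable in $\R_{an,\exp}$, and so it would be standard. Hence $P\neq\emptyset$.

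Fix a large depth $N$. At each point of $P$ substitute
\begin{equation}\label{descend}
g=g_N-\sum_{j<N}\Big(\tfrac12\log(1+t_j^2)+\tfrac12\log(1+v_j^2)+b_j\Big).
\end{equation}
Near $\xi$, the map $F$ is now built from analytic functions definable in $\R_{an}$, finitely many exponentials and logarithms, and derivatives of the $g_N$. The orders of these derivatives are bounded independently of $N$. We replace the last two kinds of functions by new variables.

\emph{Exponentials and logarithms.} Each of them gives a pair of germs $(\ell,e^\ell)$, one member of which has already been constructed. Go through the pairs in order of construction. If $\ell(\xi)$ is independent over $\Q$, modulo $\mathcal{O}$, of the earlier ones, take the new member as a new variable. Otherwise $\ell-\sum r_i\ell_i$ is finite at $\xi$, for some earlier $\ell_i$ and some $r_i\in\Q$. Then the identity
\[
e^\ell=\exp\Big(\ell-\sum r_i\ell_i\Big)\prod(e^{\ell_i})^{r_i}
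\]
expresses the new member by a function definable in $\R_{an}$. The number of new variables is thus $\dim_\Q\Gamma$, where $\Gamma\subset\sR/\mathcal{O}$ is spanned by all the $\ell(\xi)$.

For large $N$ we have
\begin{equation}\label{direct}
(\val k_0+\Gamma)\cap\Gamma_N=0 .
\end{equation}
Indeed, fix a large depth $N_0$. The space $\val k_0$, the original exponentials of $F$ and the terms $j<N_0$ of \eqref{descend} contribute a finite dimensional space $\Gamma'$, independent of $N$. By Lemma~\ref{position}, the terms $N_0\leq j<N$ contribute elements of the span of $\mathcal{B}_{N_0}\setminus\mathcal{B}_N$. For large $N$ this span also contains $\Gamma'\cap\Gamma_{N_0}$. Now \eqref{direct} follows from Lemma~\ref{indep}.

\emph{Derivatives of $g_N$.} For each cluster, consider the distinct values at $\xi$ of each of the coordinates $a,t_N,w_N$, and choose one germ representing each value. Form the product grid of these three sets of germs. Fix $m$ larger than one plus the orders of all the derivatives in $F$. Take as new variables the values of $\partial^\alpha g_N$, $0\leq\alpha_1,\alpha_2,\alpha_3<m$, at the grid points. Let $J$ be their total number.

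Each argument of a derivative of $g_N$ in $F$ coincides at $\xi$ with a grid point. Replace that derivative by its first order Taylor expansion around the grid point. This changes neither $F(\xi)$ nor $DF(\xi)$.

\medskip
We have obtained a system $\Psi(X,U(X))=0$ with a nondegenerate zero at $X=\xi$. Here $\Psi$ is definable in $\R_{an}$, and $U$ has $J+\dim\Gamma$ components. The differential of $\Psi$ has rank $n$ at $(\xi,U(\xi))$. So this point lies on a set definable in $\R_{an}$ of dimension $J+\dim\Gamma$. The field $L$ which it generates, in the sense of Theorem~\ref{valineq}, satisfies
\begin{equation}\label{upper}
\dim\val L\leq J+\dim\Gamma .
\end{equation}

On the other hand, $L$ contains the $J$ Newton divided differences of the $g_N$ on the grids, with each node repeated $m$ times. Each grid has diameter $o_N$. By Lemma~\ref{cauchy}, these divided differences differ by $o_N$ from distinct Taylor coefficients of $g_N$, of order at most $R=3m\,\#P$. This $R$ does not depend on $N$, so Lemma~\ref{key} applies. Since $k_1\subset L$ and $\Gamma\subset\val L$, that lemma and \eqref{direct} give
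\[
\dim\val L\geq J+1+\dim\Gamma .
\]
This contradicts \eqref{upper}.
\end{proof}

\begin{rmk}
Suppose that $C$ has infinitely many components. Then the function $(a,t)\mapsto\int_{-t}^tf(a,t,x)\,dx$ is not comparable, up to constant factors, to a function definable in any o-minimal structure. Otherwise $C$ would be definable in that structure, by \cite{K1} and Lemma~\ref{integral}.
\end{rmk}

\section{Dirichlet regular points}

We denote by $\capa$ the Newtonian capacity in $\R^5$. Wiener's criterion states that $p\in\partial\Omega$ is regular if and only if
\[
\sum_k2^{3k}\capa\big(\overline B(p,2^{-k})\setminus\Omega\big)=\infty .
\]
We also use that capacity is countably subadditive, and that a compact set carrying a measure of mass $M$ with potential at most $1$ has capacity at least $M$ (see \cite{AG}).

\begin{thm}\label{dirichlet}
Let $C\subset[-1,1]$ be closed and let $n\geq5$. There is a bounded domain $\Omega\subset\R^n$, definable in an o-minimal structure, such that for $|a|<1$ the point $(a,0,\dots,0)$ lies in $\partial\Omega$, and is regular if and only if $a\in C$.
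\end{thm}

\begin{proof}
Assume first that $n=5$, with coordinates $(a,r,y,z)\in\R^3\times\R^2$. For a small $r_0>0$, put
\[
\Sigma=\{(a,r,y)\;:\;|a|\leq1,\ 0<r\leq r_0,\ |y|\leq r\}.
\]
On $\Sigma$ define $t=\log(1/r)$ and $h=t\,f(a,t,ty/r)$. Since $f\lesssim T'(t)\leq1/(t\,t_1t_2)$, we have
\begin{equation}\label{hsmall}
h\lesssim\frac1{\log t\,\log\log t}.
\end{equation}
Let $Z$ be the closure of $\{(a,r,y,z):(a,r,y)\in\Sigma,\ |z|\leq re^{-1/h}\}$, and let
\[
\Omega=\big((-2,2)^3\times\{|z|<1\}\big)\setminus Z .
\]
This open set is definable in the structure of Theorem~\ref{omin}. It is connected, because each of its points can be joined to the region $|z|>\frac12$ by increasing $|z|$. Its boundary contains the points $(a,0,0,0)$ with $|a|<1$.

Fix $a_0\in(-1,1)$. For large $k$ and $l\geq k$, let $\Sigma_{kl}$ be the part of $\Sigma$ where $|a-a_0|\leq2^{-k}$ and $2^{-l-1}\leq r\leq2^{-l}$. Let $Z_{kl}$ be the part of $Z$ above $\Sigma_{kl}$.

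\begin{lem}\label{capacity}
We have $\capa Z_{kl}\lesssim\int_{\Sigma_{kl}}h$, and $\capa Z_{kk}\gtrsim\int_{\Sigma_{kk}}h$.
\end{lem}

\begin{proof}
By Lemma~\ref{cauchy}, $r|\nabla\log h|$ is bounded by a power of $t$. Divide $\R^3$ into cubes of side $\delta=2^{-l}l^{-B}$, where $B$ is a large constant. Then $h$ varies by a factor at most $2$ on the intersection of $\Sigma_{kl}$ with any fixed dilate of a cube. For each cube $I$ meeting $\Sigma_{kl}$, let $h_I$ be a value of $h$ on $I\cap\Sigma_{kl}$. Every such cube is within $O(\delta)$ of a cube contained in $\Sigma_{kl}$. Hence $\sum h_I\delta^3\asymp\int_{\Sigma_{kl}}h$, whether we sum over the cubes meeting $\Sigma_{kl}$ or over those contained in it.

Above $I\cap\Sigma_{kl}$, the radius $re^{-1/h}$ lies between
\[
\rho_I^-=2^{-l-1}e^{-2/h_I}\qquad\text{and}\qquad\rho_I^+=2^{-l}e^{-1/(2h_I)}.
\]
By \eqref{hsmall}, $\log(\delta/\rho_I^\pm)\asymp1/h_I$. A logarithmic cutoff in $z$, multiplied by a cutoff on the double of $I$, gives
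\[
\capa\big(I\times\{|z|\leq\rho_I^+\}\big)\lesssim\frac{\delta^3}{\log(\delta/\rho_I^+)}\asymp h_I\delta^3 .
\]
The upper bound follows by subadditivity.

For the lower bound take $l=k$. For each cube $I\subset\Sigma_{kk}$, spread the mass $h_I\delta^3$ uniformly on $I\times\{|z|\leq\rho^-_I\}$. We estimate the potential of the resulting measure, for the kernel $|\cdot|^{-3}$, at any point of $\R^5$. A bounded number of cubes lie within $\delta$ of the projection of this point to $\R^3$. Each of them contributes $O(h_I\log(\delta/\rho_I^-))=O(1)$. The other cubes contribute
\[
O\Big(\log(2^{-k}/\delta)\,\sup_{\Sigma_{kk}}h\Big)=O(1),
\]
by \eqref{hsmall}. So the potential is bounded, which proves the lower bound.
\end{proof}

Put
\[
m_l=\int_{l\log2}^{(l+1)\log2}\int_{-t}^tf(a_0,t,x)\,dx\,dt .
\]
With $x=ty/r$ we have $h\,da\,dr\,dy=r^2f\,da\,dt\,dx$. If $k\leq l\leq2k$, Lemma~\ref{cauchy} gives $f(a,t,x)\asymp f(a_0,t,x)$ on $\Sigma_{kl}$, and so
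\[
\int_{\Sigma_{kl}}h\asymp2^{-k}4^{-l}m_l .
\]
If $l>2k$, this integral is $O(2^{-k}4^{-l})$, because $h$ is bounded. The part of $Z$ where $r=0$ is a segment, which has capacity zero. Therefore, with $p=(a_0,0,0,0)$ and $k$ large, Lemma~\ref{capacity} gives
\[
m_{k+2}\lesssim2^{3k}\capa\big(Z\cap\overline B(p,2^{-k})\big)\lesssim4^{-k}+\sum_{l\geq k}4^{k-l}m_l .
\]
So the Wiener series at $p$ diverges if and only if $\sum_lm_l=\infty$. By Lemma~\ref{integral}, this happens if and only if $a_0\in C$.

For $n>5$, take $\Omega\times(-1,1)^{n-5}$. A boundary point is regular exactly when Brownian motion started there almost surely meets the complement at arbitrarily small positive times. Projection to $\R^5$ shows that $(p,0)$ is regular for the product if and only if $p$ is regular for $\Omega$.
\end{proof}

\end{document}
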